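# Parametric memory as a test of entanglement in semiconductor microcavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The delayed stimulation seen in polariton parametric scattering shows that the signal is driven by a field which remembers its past. It does not show that this field is entangled with the signal. We derive an inequality between the gain, the noise and the two-time coherence of the signal alone, which holds whenever the signal is unentangled from the rest of the cavity. It is valid for arbitrary dynamics, including pump depletion and non-Gaussian noise, if the probe has a random Gaussian amplitude and injects at least one polariton on average. Both the inequality and the one-polariton threshold are optimal. A second inequality gives the exact minimum noise at which the memory of an amplifier can be classical. For the linearized polariton amplifier with radiative signal damping and a cold idler reservoir, a suitably shaped detection mode makes the first test necessary and sufficient for entanglement, at any pump strength and idler damping.

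&nbsp;

Microcavity polaritons [1] combine the interactions of excitons with the optical accessibility of photons, which has made them a leading system for the study of coherent bosonic collisions [2]. When the lower branch is pumped at the magic angle, pump polaritons scatter in pairs into a signal at $k=0$ and an idler at $2k_p$, and a weak probe is strongly amplified [3,4]. Kundermann *et al.* [5] resolved this amplification in time and found it to be delayed. They explained the delay by a *parametric memory*: the signal is fed by the idler, which has been built up by the signal at earlier times.

The analysis of Ref. [5] is a mean-field one, and leaves open whether the memory reveals a quantum correlation. Signal-idler entanglement is expected theoretically [6], and pair correlations have been seen in interference experiments [7]. A direct test is difficult, however, because the idler is exciton-like, dim and rapidly damped [8].

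Existing indirect tests have other limitations. Some assume a Bogoliubov description or a Gaussian state [9], a known second parametric interaction [10], or pure dephasing [11]. Witnesses of quantum memory built from the dynamical maps of the accessible system need no such model [12], but we show below that they cannot detect even the ideal parametric amplifier. Witnesses built from process tensors [13] are formulated in finite dimension and rely on interventions, typically a measurement followed by a new preparation, that are not available for an intracavity mode.

Here we show that a pump-probe measurement on the signal is sufficient. To our knowledge, this is the first test of the entanglement of a bosonic mode with an undetected partner that requires no model of their coupling, no Gaussian assumption and no reset of the mode. The work is entirely analytical.

The set-up we consider is the following. The signal mode has annihilation operator $a$. By "the rest" we mean all other degrees of freedom that can later act on the signal, such as the idler, the pump and the reservoirs. Just before a time $t_1$, signal and rest are in an arbitrary state $\rho$. At $t_1$ a short probe applies the displacement $D(\beta)=\exp(\beta a^\dagger-\beta^*a)$ to the signal only. The amplitude $\beta$ is drawn independently in each shot from a centered circular Gaussian distribution, with mean polariton number $\langle|\beta|^2\rangle=\mu$.

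The system then evolves in an arbitrary way, and one bosonic mode is detected. This can be the signal at a later time $t_2$, or any temporal mode of the light emitted after the probe. Let $A$ be its Heisenberg operator referred to the instant after the probe, and let $A_\beta=D^\dagger(\beta)AD(\beta)$. With brackets including the average over probe amplitudes, the measured quantities are

$$
n=\langle a^\dagger a\rangle,\qquad N=\langle A_\beta^\dagger A_\beta\rangle,\qquad G=\frac{\langle\beta^*A_\beta\rangle}{\mu},\qquad z=\langle a^\dagger A_\beta\rangle. \tag{1}
$$

The occupations $n$ and $N$ are assumed finite. The amplitude gain $G$ is a regression coefficient, so it is defined even in saturation. The coherence $z$ is obtained, through the input-output relations [14], by interfering the detected mode with light emitted just before the probe.

The part of the output that is not amplified signal is $Z=A_\beta-G(a+\beta)$. Its correlation with the earlier signal and its noise are

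$$
\begin{aligned}
C&=\langle a^\dagger Z\rangle=z-nG,\\
S&=\langle ZZ^\dagger\rangle=N+1-(1+\mu-n)|G|^2-2\,\mathrm{Re}(G^*z).
\end{aligned}\tag{2}
$$

A memoryless linear amplifier has $z=nG$, so $C$ measures memory. Our first result is the following. *If $\mu\ge1$ and $\rho$ is separable between the signal and the rest, then for any dynamics*

$$
|C|^2\le nS,\qquad\text{equivalently}\qquad |z|^2\le n\left[N+1-(1+\mu)|G|^2\right]. \tag{3}
$$

The second result concerns the delayed response itself. Let an earlier probe $\alpha$ hit the empty signal mode at a time $t_0<t_1$. It is independent of $\beta$ and is Gaussian with any mean number $\mu_0>0$. We define the gains $G_{jl}$ from $t_l$ to $t_j$, the noise occupations $n_j$ and the excess noises $\epsilon_{jl}$ by

$$
\begin{gathered}
G_{10}=\langle\alpha^*a\rangle/\mu_0,\qquad G_{20}=\langle\alpha^*A_\beta\rangle/\mu_0,\qquad G_{21}=G,\\
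n_1=n-\mu_0|G_{10}|^2,\qquad n_2=N-\mu_0|G_{20}|^2-\mu|G_{21}|^2,\\
\epsilon_{jl}=n_j+1-|G_{jl}|^2 .
\end{gathered}\tag{4}
$$

For instantaneous linear stimulation the gains of successive intervals multiply. The parametric memory is therefore measured by

$$
M=G_{20}-G_{21}G_{10}. \tag{5}
$$

*If $\mu\ge1$ and the state at $t_1$ is separable for every $\alpha$, then for any dynamics*

$$
|M|\le\sqrt{n_1\,\epsilon_{20}}+\sqrt{\epsilon_{10}\,\epsilon_{21}}. \tag{6}
$$

In particular, Eq. (6) holds for every classical memory, that is, for every environment which keeps only a measurement record at $t_1$ and feeds it back in any way.

These inequalities have known relatives. Dropping $z$ from Eq. (3) leaves the amplifier noise limit of Caves [15]. If $Z$ were known to act on the rest alone, Eq. (3) would be a standard moment criterion [16]. The difficulty is that for unknown nonlinear dynamics $Z$ acts on the signal too, and the random probe removes this difficulty. Gaussian probe ensembles are familiar from teleportation benchmarks and from entanglement tests with untrusted detectors [17]. The value $\mu=1$ also appears in displacement estimation [18], where Hanamura *et al.* showed that coherent states are optimal among Gaussian probes for $\mu\ge1$, and among all single-mode probes at $\mu=1$.

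We now turn to the derivation. The rest is enlarged so that the evolution is unitary. Since $\partial_\beta A_\beta=[A_\beta,a^\dagger]$, a Gaussian integration by parts gives, for any state [19],

$$
G=\langle[A_\beta,a^\dagger]\rangle . \tag{7}
$$

Hence $\langle A_\beta(a+\beta)^\dagger\rangle=z+(1+\mu)G$, which yields the expression for $S$ in Eq. (2). Expanding $nS-|C|^2$ then shows that the two forms of Eq. (3) are equivalent. Equation (7) also gives $\langle Za^\dagger\rangle=C$, so by the Cauchy-Schwarz inequality every state obeys

$$
|C|^2\le(n+1)S. \tag{8}
$$

To replace $n+1$ by $n$ for separable states, we use the fact that one quantum of Gaussian noise acts as a heterodyne measurement followed by a preparation [20]. For $\mu\ge1$ and any trace-class signal operator $O$,

$$
\mathbb E_\beta\,D(\beta)OD^\dagger(\beta)=\int\frac{d^2\lambda}{\pi}\,\langle\lambda|O|\lambda\rangle\;\mathbb E_\eta\,|\lambda+\eta\rangle\langle\lambda+\eta| . \tag{9}
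$$

Here $|\lambda\rangle$ is a coherent state, $\mathbb E$ is a classical average, and $\eta$ is a circular Gaussian variable with $\mathbb E|\eta|^2=\mu-1$. The identity holds because the trace of either side with $D(s)$ equals $e^{-\mu|s|^2}\mathrm{Tr}[OD(s)]$.

A separable $\rho$ is a mixture of pure products $|\psi\rangle|r\rangle$. We draw one such product, then draw $\lambda$ with density $|\langle\lambda|\psi\rangle|^2/\pi$, and set $w=\lambda+\eta$. By Eq. (9), the averaged state after the probe is $\tau=\mathbb E\,|w,r\rangle\langle w,r|$. We introduce three classical random variables,

$$
\xi=\frac{\langle\lambda|a|\psi\rangle}{\langle\lambda|\psi\rangle},\qquad
\varphi=\langle w,r|A|w,r\rangle,\qquad
\chi=\langle w,r|A(a^\dagger-w^*)|w,r\rangle . \tag{10}
$$

The denominator vanishes only on a set of zero area, and the completeness of the coherent states gives $\mathbb E|\xi|^2=n$. Moreover,

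$$
\begin{aligned}
z&=\mathbb E\,\xi^*\varphi,\\
z+\mu G&=\mathrm{Tr}(\tau a^\dagger A)=\mathbb E\,w^*\varphi,\\
G&=\mathrm{Tr}(\tau[A,a^\dagger])=\mathbb E\,\chi,\\
N+1&=\mathrm{Tr}(\tau AA^\dagger)\ge\mathbb E|\varphi|^2+\mathbb E|\chi|^2 .
\end{aligned}\tag{11}
$$

The first line is Eq. (9) applied to $O=|\psi\rangle\langle\psi|a^\dagger$. The second follows from Eq. (1) and the third from Eq. (7). The fourth is Bessel's inequality for $A^\dagger|w,r\rangle$ and the orthonormal vectors $|w,r\rangle$ and $(a^\dagger-w^*)|w,r\rangle$.

The first two lines hold also for $A=a$, where they read $\mathbb E\,\xi^*w=n$ and $\mathbb E|w|^2=n+\mu$. The variable $\zeta=w-\xi$ therefore satisfies $\mathbb E\,\xi^*\zeta=0$, $\mathbb E|\zeta|^2=\mu$ and $\mathbb E\,\zeta^*\varphi=\mu G$. Using $\mathbb E|\chi|^2\ge|G|^2$, we obtain

$$
z=\mathbb E\,\xi^*(\varphi-G\zeta),\qquad
\mathbb E|\varphi-G\zeta|^2=\mathbb E|\varphi|^2-\mu|G|^2\le N+1-(1+\mu)|G|^2. \tag{12}
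$$

The Cauchy-Schwarz inequality now gives Eq. (3).

To prove Eq. (6), we draw $\alpha$ first and then proceed as above. For a given $\psi$, both $w$ and $\xi$ have the mean $\langle\psi|a|\psi\rangle$. Thus $\mathbb E\,\alpha^*\zeta=0$, $\mathbb E\,\alpha^*\xi=\mu_0G_{10}$ and $\mathbb E\,\alpha^*\varphi=\mu_0G_{20}$. The variable $\xi-G_{10}\alpha$ has mean square $n_1$, and $\varphi-G\zeta-G_{20}\alpha$ has mean square at most $\epsilon_{21}$. Their correlation is $z'=z-\mu_0G_{20}G_{10}^*$, so that

$$
|z'|^2\le n_1\epsilon_{21}. \tag{13}
$$

A second constraint holds for every quantum process. Let $\Psi$ be the purified state just before $t_0$, and let $a_0$ be the signal operator at that time, so that $a_0\Psi=0$. In the scalar product that includes the probe averages, the vectors $a_0^\dagger\Psi$, $\alpha^*\Psi$ and $\beta^*\Psi$ are orthogonal, with squared norms $1$, $\mu_0$ and $\mu$. Equation (7) for the first probe gives $\langle aa_0^\dagger\rangle=G_{10}$ and $\langle A_\beta a_0^\dagger\rangle=G_{20}$.

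We subtract from $a^\dagger\Psi$ and $A_\beta^\dagger\Psi$ their projections on these three vectors. The remainders have squared norms $\epsilon_{10}$ and $\epsilon_{20}$, and their overlap is $z+G_{21}-(1+\mu_0)G_{20}G_{10}^*$. Therefore

$$
|z'-q|^2\le\epsilon_{10}\epsilon_{20},\qquad q=G_{20}G_{10}^*-G_{21}. \tag{14}
$$

A number $z'$ satisfying both Eqs. (13) and (14) exists if and only if

$$
|q|\le\sqrt{n_1\epsilon_{21}}+\sqrt{\epsilon_{10}\epsilon_{20}}. \tag{15}
$$

Direct expansion gives

$$
|q|^2-|M|^2=(|G_{10}|^2-1)(|G_{20}|^2-|G_{21}|^2)=(n_1-\epsilon_{10})(\epsilon_{21}-\epsilon_{20}).
$$

With this identity, the square of Eq. (15) becomes the square of Eq. (6), which completes the proof.

These results cannot be sharpened. Consider first the condition $\mu\ge1$. Take a degenerate amplifier, $A=a\cosh s+a^\dagger\sinh s$, acting on a squeezed vacuum, for which $|\langle a^2\rangle|^2=n(n+1)$. The signal is its own idler and is entangled with nothing. Here $Z=(a^\dagger+\beta^*)\sinh s$, and

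$$
|C|^2-nS=n(1-\mu)\sinh^2 s. \tag{16}
$$

Every probe weaker than one polariton thus produces a false violation of Eq. (3).

Next, in the amplifying regime $|G|\ge1$, all values $n,S\ge0$ and $C$ allowed by Eq. (3) occur without entanglement. Choose classical Gaussian variables with $\mathbb E|\xi|^2=n$, $\mathbb E|x|^2=S$ and $\mathbb E\,\xi^*x=C$. Prepare the signal in the coherent state $|\xi\rangle$, store $x$, and produce the output

$$
A_\beta=G(a+\beta)+x+\sqrt{|G|^2-1}\;d^\dagger, \tag{17}
$$

where $d$ is a vacuum mode. This separable model has the prescribed $n$, $G$, $C$ and $S$.

The same is true of Eq. (6), for $|G_{21}|\ge1$ and nonnegative $n_1$ and $\epsilon_{jl}$. If Eq. (6) holds, we can choose $z'$ satisfying Eqs. (13) and (14), so that

$$
X=\begin{pmatrix}n_1&z'^*\\ z'&\epsilon_{21}\end{pmatrix},\qquad
Y=\begin{pmatrix}\epsilon_{10}&(z'-q)^*\\ z'-q&\epsilon_{20}\end{pmatrix}
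$$

are positive semidefinite. With four vacuum modes $c_l,d_l$, we define

$$
f_j=\sum_{l=1,2}\left[(Y^{1/2})_{jl}\,c_l+(X^{1/2})_{jl}\,d_l^\dagger\right],
$$

and set $a=G_{10}(a_0+\alpha)+f_1$ and $h=G_{20}(a_0+\alpha)+f_2$. Since $[f_j,f_l^\dagger]=(Y-X)_{jl}$, we have $[a,a^\dagger]=1$, $[h,a^\dagger]=G_{21}$ and $[h,h^\dagger]=|G_{21}|^2$.

The operator $x=h-G_{21}a$ then commutes with $x^\dagger$, $a$ and $a^\dagger$. It can be measured before $t_1$, stored as a classical number, and fed back according to Eq. (17). This reproduces the three gains and both noise occupations. Equation (6) is therefore the exact boundary of classical memory. As in other measurement-and-feedback models [21], a classical imitation is always possible if enough noise is allowed. The mean-field gains alone consequently cannot establish entanglement.

The size of a violation also has a meaning. Suppose that $\rho=(1-p)\rho_{\rm sep}+p\rho'$ with $\rho_{\rm sep}$ separable. For fixed complex $y$ and $y_0$, consider

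$$
\begin{aligned}
W&=N+1-2\,\mathrm{Re}(y^*z)+n|y|^2-(1+\mu)\left[2\,\mathrm{Re}(y_0^*G)-|y_0|^2\right]\\
&=S-2\,\mathrm{Re}[(y-G)^*C]+n|y-G|^2+(1+\mu)|G-y_0|^2 .
\end{aligned}
$$

The first form shows that $W$ is affine in $\rho$. By the second form and Eq. (3), it is nonnegative on separable states. By Eq. (8), every state has $W\ge(1+\mu)|G-y_0|^2-|y-G|^2\ge-(1+1/\mu)|y-y_0|^2$. Choosing $y_0=G$ and $y=G+S/C^*$, with the values measured on $\rho$, we find

$$
p\ge\frac{\mu}{1+\mu}\left(\frac{|C|^2}{S}-n\right). \tag{18}
$$

This bounds the weight of the entangled part of the state, again for arbitrary dynamics.

It remains to show that polaritons violate the inequalities. For this purpose only, we use the amplifier model of Refs. [4,5] with a classical undepleted pump and with quantum noise included:

$$
\begin{aligned}
\dot a&=-\Gamma_s a+g\,b^\dagger+\sqrt{2\gamma_r}\,a_{\rm in}+\sqrt{2\gamma_l}\,l_{\rm in},\\
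\dot b^\dagger&=-\Gamma_i^*b^\dagger+g^*a+\sqrt{2\gamma_i}\,b_{\rm in}^\dagger .
\end{aligned}\tag{19}
$$

Here $b$ is the idler and $g(t)=E_{int}P_{k_p}^2(t)/i\hbar$, where $P_{k_p}$ is the pump field and $E_{int}$ the coupling energy. The dampings are $\mathrm{Re}\,\Gamma_i=\gamma_i$ and $\mathrm{Re}\,\Gamma_s=\gamma_s=\gamma_r+\gamma_l$, where $\gamma_r$ describes the observed radiation and $\gamma_l$ all other signal losses. The imaginary parts of $\Gamma_{s,i}(t)$ contain detunings and blueshifts. The input $a_{\rm in}$ is vacuum, while $l_{\rm in}$ and $b_{\rm in}$ are white thermal noises with occupations $\nu_s$ and $\nu_i$. Eliminating $b^\dagger$ from the averaged equations recovers the memory kernel of Ref. [5].

The pump creates a Gaussian state whose only second moments are $n$, $n_i=\langle b^\dagger b\rangle$ and $m=\langle ab\rangle$. Such a state is entangled if and only if $|m|^2>nn_i$ [22]. Any detected signal mode has the form $A_\beta=G(a+\beta)+Vb^\dagger+R$, where $R$ collects the noise entering after $t_1$. Thus $C=Vm^*$ and $S=|V|^2n_i+\langle RR^\dagger\rangle$. For $V\ne0$, Eq. (3) is violated exactly when

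$$
|m|^2>n(n_i+\kappa),\qquad \kappa=\langle RR^\dagger\rangle/|V|^2. \tag{20}
$$

The signal-only test differs from the exact two-mode criterion only by the readout noise $\kappa$.

The radiative part of $\kappa$ can be cancelled by shaping the detected mode. Let $\gamma_r>\gamma_l$, and let the pump pulse be continuous and end at a time $T$. We solve

$$
\dot u=(\Gamma_s-2\gamma_r)u-g^*v,\qquad \dot v=\Gamma_i^*v-gu,\qquad v(T)=0,\quad u(T)\neq0 . \tag{21}
$$

After $T$, $v$ vanishes and $u$ decays. We can therefore normalize $2\gamma_r\int_{t_1}^\infty|u|^2dt=1$ and detect $A=\sqrt{2\gamma_r}\int_{t_1}^\infty u\,a_{\rm out}\,dt$, where $a_{\rm out}=\sqrt{2\gamma_r}\,a-a_{\rm in}$. Equations (19) and (21) give

$$
\frac{d}{dt}(ua+vb^\dagger)=-\sqrt{2\gamma_r}\,u\,a_{\rm out}+\sqrt{2\gamma_l}\,u\,l_{\rm in}+\sqrt{2\gamma_i}\,v\,b_{\rm in}^\dagger .
$$

Integrating from $t_1$ to infinity, we obtain $G=u(t_1)$, $V=v(t_1)$ and

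$$
\kappa=\frac{2}{|v(t_1)|^2}\int_{t_1}^\infty\left[\gamma_l(1+\nu_s)|u|^2+\gamma_i\nu_i|v|^2\right]dt. \tag{22}
$$

The functions $u$ and $v$ never vanish together, so $\dot v\ne0$ at any zero of $v$ where $g\neq0$. Hence $V\ne0$ throughout the pump pulse, except possibly at isolated delays. At all other delays, *if $\gamma_l=\nu_i=0$, Eq. (3) is violated if and only if signal and idler are entangled*. This holds for any pump strength, pulse shape, detuning and idler damping. The model is used only to choose $u$, and a wrong choice can hide a violation but cannot create a false one.

With additional losses and thermal noise, $\kappa$ can still be made arbitrarily small by a short, strong readout pump after $t_1$. For a duration $\delta t\to0$ with $|g|\delta t$ fixed and small, the mode $A=a(t_1+\delta t)$ has $|V|\simeq|g|\delta t$ and $\langle RR^\dagger\rangle=O(\delta t)$.

The violation occurs during the build-up of the emission. For $\nu_s=\nu_i=0$, Eq. (19) gives

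$$
\dot n+2\gamma_sn=\dot n_i+2\gamma_in_i=2\,\mathrm{Re}(g^*m),\qquad
\dot m=-(\Gamma_s+\Gamma_i)m+g(1+n+n_i).
$$

The quantity $\Delta=|m|^2-nn_i$ thus obeys $\dot\Delta+2(\gamma_s+\gamma_i)\Delta=\dot n+2\gamma_sn$. For initially empty modes,

$$
\Delta(t)=n(t)-2\gamma_i\int_{-\infty}^te^{-2(\gamma_s+\gamma_i)(t-t')}\,n(t')\,dt'. \tag{23}
$$

Up to the first maximum of the luminescence we have $n(t')\le n(t)$, and so $\Delta\ge n\gamma_s/(\gamma_s+\gamma_i)$. Equation (3) is therefore violated at any time on this rising edge for which $\kappa<\gamma_s/(\gamma_s+\gamma_i)$.

At high gain no mode shaping is needed. Take $\gamma_s=\gamma_i=\gamma$, a constant resonant pump with $g>\gamma$, and $A=a(t_1+t)$. Then $V=e^{-\gamma t}\sinh gt$ and $\langle RR^\dagger\rangle=2\gamma\int_0^te^{-2\gamma t'}\cosh^2gt'\,dt'$. At long delays $\kappa\to\gamma/(g-\gamma)$, so that $g>3\gamma$ is sufficient.

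Equation (6) is violated as well. Consider a lossless resonant amplifier with an initially empty idler, and let $r_1$ and $r_2$ be the integrals of $g>0$ over the two time intervals. Then $\epsilon_{10}=\epsilon_{20}=0$ while $M=\sinh r_1\sinh r_2$, so any nonzero memory violates the bound. In this example the dynamical map of the signal from $t_0$ is a quantum-limited amplifier of increasing gain. Such amplifiers compose into one another, so a memoryless evolution reproduces the maps at all times. No witness built from these maps [12] can reveal the quantum memory that Eq. (6) certifies.

The violation survives finite losses. With equal dampings, cold reservoirs and a constant resonant pump switched on at $t_0$, all terms are fixed by $G_{jl}=e^{-\gamma(t_j-t_l)}\cosh g(t_j-t_l)$ and $\epsilon_{j0}=2\gamma\int_0^{t_j-t_0}e^{-2\gamma t}\cosh^2gt\,dt$. For $g=20\gamma$, $g(t_1-t_0)=0.3$ and a long final delay, the left and right sides of Eq. (6) are $0.30\,G_{21}$ and $0.25\,G_{21}$.

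This second test needs more gain than the first, but it can be simpler to perform. Suppose that the response is linear and phase-insensitive, and that the noise does not depend on the probes. Then $|G_{jl}|^2$ are ordinary single-probe intensity gains, $n_j$ is the luminescence with the pump alone, and $|M|\ge\big||G_{20}|-|G_{21}||G_{10}|\big|$. These are the kinds of traces recorded in Ref. [5]. An absolute calibration of the single-mode occupation is needed in addition, and we make no claim about the existing data.

Two limits should be kept in mind. First, the probe must address the signal mode only. For the lower polariton it must be short compared with the parametric dynamics, yet spectrally narrow enough to avoid the upper branch. Second, without a model the certified partner is the rest as a whole, and no signal-only test can do better. Indeed, rotating the pump phase by $\theta$ and the idler phase by $2\theta$ leaves all signal data unchanged. Averaging over $\theta$ makes the reduced signal-idler state diagonal in the idler number, and hence separable. When the pump is a classical field of known phase, as in Eq. (19), the partner is the idler.

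In conclusion, parametric memory proves entanglement when it exceeds a bound set by the noise of the signal itself. The bound is optimal, holds for arbitrary nonlinear dynamics, and requires a random probe of only one polariton on average. In the linearized polariton amplifier with radiative signal damping and a cold idler reservoir, it coincides with the exact separability condition, although the idler is never detected. Since the derivation uses only a displaceable bosonic mode, it applies equally to atomic, mechanical and microwave parametric amplifiers.

---

[1] C. Weisbuch *et al.*, Phys. Rev. Lett. **69**, 3314 (1992).

[2] I. Carusotto and C. Ciuti, Rev. Mod. Phys. **85**, 299 (2013).

[3] P. G. Savvidis *et al.*, Phys. Rev. Lett. **84**, 1547 (2000).

[4] C. Ciuti *et al.*, Phys. Rev. B **62**, R4825 (2000).

[5] S. Kundermann *et al.*, arXiv:cond-mat/0312205.

[6] P. Schwendimann *et al.*, Phys. Rev. B **68**, 165324 (2003); S. Portolan *et al.*, arXiv:0810.4603.

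[7] S. Savasta *et al.*, Phys. Rev. Lett. **94**, 246401 (2005).

[8] V. Savona, arXiv:0811.2502.

[9] S. Robertson *et al.*, arXiv:1705.06648; V. Gondret *et al.*, arXiv:2503.09555.

[10] Z. Y. Ou and X. Li, arXiv:2004.12469; S. Kundu *et al.*, arXiv:2601.08364; M.-E. Kern *et al.*, arXiv:2606.18202.

[11] J.-D. Lin *et al.*, arXiv:2510.17140.

[12] C. Bäcker, K. Beyer, and W. T. Strunz, arXiv:2310.01205 and arXiv:2501.17660; K. Beyer *et al.*, arXiv:2611.17268.

[13] C. Giarmatzi and F. Costa, Quantum **5**, 440 (2021); A. Sander *et al.*, arXiv:2610.10684.

[14] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).

[15] C. M. Caves, Phys. Rev. D **26**, 1817 (1982).

[16] E. Shchukin and W. Vogel, Phys. Rev. Lett. **95**, 230502 (2005); M. Hillery and M. S. Zubairy, Phys. Rev. Lett. **96**, 050503 (2006).

[17] K. Hammerer *et al.*, Phys. Rev. Lett. **94**, 150503 (2005); P. Abiuso *et al.*, arXiv:2101.10778.

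[18] M. G. Genoni *et al.*, arXiv:1206.4867; F. Hanamura *et al.*, arXiv:2102.05276, whose prior variance is $v=2\mu$.

[19] The identities linear in $A$ are first applied to the bounded operator $A\Pi_K$, where $\Pi_K$ projects onto at most $K$ quanta of the detected mode. Since $n$ and $N$ are finite, the Cauchy-Schwarz inequality and dominated convergence allow the limit $K\to\infty$.

[20] K. E. Cahill and R. J. Glauber, Phys. Rev. **177**, 1882 (1969); A. S. Holevo, Probl. Inf. Transm. **44**, 171 (2008).

[21] D. Kafri, J. M. Taylor, and G. J. Milburn, New J. Phys. **16**, 065020 (2014).

[22] R. Simon, Phys. Rev. Lett. **84**, 2726 (2000); L.-M. Duan *et al.*, Phys. Rev. Lett. **84**, 2722 (2000).
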